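\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\bn}{\mathbf{n}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{Conormal bundles and fusion products for $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Introduction.} Nakajima \cite{N} and Malkin \cite{M} attached to a
tensor product $V_{w_1}\otimes\cdots\otimes V_{w_r}$ of simple $\slt$-modules
a variety $\mathcal{L}(w_1,\ldots,w_r)$. Its points are pairs $(t,E)$, where
$t$ is a strictly block upper triangular matrix and $E$ is a subspace with
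$\im t\subset E\subset\ker t$. Savage and Schiffmann \cite[Section 3]{SS}
found an open subvariety $\mathcal{L}_l(w_1,\ldots,w_r)$ whose top homology is
the \textit{fusion} product $V_{w_1}\otimes_l\cdots\otimes_l V_{w_r}$. Their
proof is an induction on $r$. It relies on a description of the components
corresponding to highest weight vectors, on the Lagrangian property, and on
the fact that the moment map is semi-small with all strata relevant.

\paragraph{}This note gives a direct proof, which treats all $r$ factors at
once and quotes none of these results, nor the realization of the ordinary
tensor product. We sort the square-zero matrices $t$ by the position of
$\ker t$ relative to the flag of blocks. Each class is open in a conormal
bundle, so its irreducibility and its dimension require no computation. The
three conditions in the fusion rule then say that the position exists, that it
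is the position of a kernel, and that $t$ satisfies the inequalities defining
$\mathcal{L}_l$. A comparison of characters ends the proof. Of the action of
$\slt$ we use only its existence and its weight spaces.

\paragraph{}The closest earlier work is that of Savage
\cite[Proposition 3.2.1]{S}, to whom the partition by the position of $\ker t$
is due. He labels its pieces by crossingless matches, and in
\cite[Sections 4--5]{SS} this is combined with the graphical calculus to
realize the fusion product in constructible functions. He also observes
\cite[\S2.1]{S} that the tensor product variety is a union of conormal bundles,
indexed by the position of $E$. The count of components by Grassmannian
fibrations in 3.3 follows Malkin's treatment of two untruncated factors
\cite[Section 2]{M}. The relation between square-zero triangular matrices and
conormal varieties in Grassmannians is also well known (see \cite{Si} and
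\cite[\S2.3]{ZJ}). The simplification here comes from applying the conormal
description to $\ker t$ and reading the fusion rule off it.


\section{The fusion rule for $U(\slt)$.}

\paragraph{1.1.} Write $V_a$ for the simple $\slt$-module of dimension $a+1$,
and fix a level $l\geq 1$. For $0\leq a,b\leq l$, the fusion product
$V_a\otimes_l V_b$ is by definition the direct sum of the $V_c$ with
$c\equiv a+b \pmod 2$ and $|a-b|\leq c\leq\min(a+b,\,2l-a-b)$. These
inequalities force $0\leq c\leq l$, and they can be rearranged as
\begin{equation}\label{rule}
|c-a|\leq b,\qquad b\leq a+c,\qquad a+c\leq 2l-b.
\end{equation}
The product extends additively to direct sums. As in \cite{SS}, iterated
products are bracketed from the left.

\paragraph{1.2.} Fix $w_1,\ldots,w_r\in\{0,\ldots,l\}$ and put
$d_k=w_1+\cdots+w_k$, $d_0=0$, $w=d_r$. Since $V_{w_1}=V_0\otimes_l V_{w_1}$,
the product of the $V_{w_k}$ has one summand $V_{\mu_r}$ for each sequence
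$\mu_0=0,\mu_1,\ldots,\mu_r$ such that $V_{\mu_k}$ occurs in
$V_{\mu_{k-1}}\otimes_l V_{w_k}$ for all $k$. The parity conditions mean that
$\mu_k=2n_k-d_k$ for integers $n_k$. With $(a,b,c)=(\mu_{k-1},w_k,\mu_k)$, the
three conditions \eqref{rule} become respectively
\begin{gather}
0\leq n_k-n_{k-1}\leq w_k, \tag{A}\label{A}\\
d_k-n_k\leq n_{k-1}, \tag{B}\label{B}\\
n_k\leq l+(d_{k-1}-n_{k-1}). \tag{C}\label{C}
\end{gather}
Throughout, $\bn=(n_0,\ldots,n_r)$ denotes a sequence of integers with
$n_0=0$, and each of these conditions is understood for all $1\leq k\leq r$.
If $\mathcal{A}_l$ is the set of $\bn$ satisfying all three, then
\begin{equation}\label{sum}
V_{w_1}\otimes_l\cdots\otimes_l V_{w_r}
=\bigoplus_{\bn\in\mathcal{A}_l}V_{2n_r-w}.
\end{equation}


\section{Convolution action of $U(\slt)$.}

We recall the definition of the module structure which appears in the theorem.

\paragraph{2.1.} Let $W=\C^w$, let $\Gr(v,w)$ be the Grassmannian of
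$v$-planes in $W$, and put
\[
\mathcal{M}(v,w)=\{(t,E)\in\End W\times\Gr(v,w)\;|\;
\im t\subset E\subset\ker t\}.
\]
This is the cotangent bundle of $\Gr(v,w)$. Its fiber at $E$ is
$\Hom(W/E,E)$, and the covector $t$ takes the value $\Tr(tx)$ on the tangent
vector induced by $x\in\mathfrak{gl}(W)$. For $Y\subset\End W$ we write
$\mathcal{M}(v,w)_Y$ for the set of $(t,E)\in\mathcal{M}(v,w)$ with $t\in Y$.

\paragraph{2.2.} Homology means Borel-Moore homology over $\C$, and $H_{top}$
of a disjoint union indexed by dimensions of subspaces is taken term by term.
Let $Z(w)$ be the fiber product of $\bigsqcup_v\mathcal{M}(v,w)$ with itself
over $\End W$. Convolution makes $H_{top}(Z(w))$ an algebra, and for every
locally closed $Y\subset\End W$ it makes
\begin{equation}\label{module}
\bigoplus_{v=0}^w H_{2v(w-v)}(\mathcal{M}(v,w)_Y)
\end{equation}
a module over this algebra. The class $[\Delta_v]$ of the diagonal of
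$\mathcal{M}(v,w)$ acts as the projection onto the $v$th summand (see
\cite[\S2.7]{CG}). The action of $\slt$ is defined through Ginzburg's algebra
homomorphism (\cite{G}, \cite[\S4.1]{CG})
\[
\Phi:U(\slt)\to H_{top}(Z(w)),\qquad\text{for which}\qquad
\Phi(h)=\sum_v(w-2v)[\Delta_v].
\]
Here $h$ is the standard Cartan generator. (The opposite sign convention
differs by an inner automorphism of $\slt$ and gives isomorphic modules.) Thus
\eqref{module} is a finite-dimensional $\slt$-module whose $v$th summand is
its weight space of weight $w-2v$.


\section{The fusion product via conormal bundles}

\paragraph{3.1.} Write $W=W_1\oplus\cdots\oplus W_r$ with $\dim W_k=w_k$, and
set $D_k=W_1\oplus\cdots\oplus W_k$, $D_0=0$. The stabilizer $P\subset GL(W)$
of this flag is connected, and the orthogonal of its Lie algebra under the
trace form is
\[
\mathfrak{u}=\{t\in\End W\;|\;t(D_k)\subset D_{k-1}
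\text{ for }1\leq k\leq r\}.
\]
The tensor product variety is
$\mathcal{L}(w_1,\ldots,w_r)=\bigsqcup_v\mathcal{M}(v,w)_{\mathfrak{u}}$. The
subvariety of Savage and Schiffmann is
$\mathcal{L}_l(w_1,\ldots,w_r)=\bigsqcup_v\mathcal{M}(v,w)_{\mathfrak{u}_l}$,
where $\mathfrak{u}_l\subset\mathfrak{u}$ is given by
\begin{equation}\label{level}
\dim\ker t|_{D_k}\leq l+\rank t|_{D_{k-1}}\qquad(1\leq k\leq r).
\end{equation}
By semicontinuity of rank, $\mathfrak{u}_l$ is open in $\mathfrak{u}$, so 2.2
applies to it.

In \cite{SS} the same varieties are first defined by limits. One scales $W_k$
by $z_k$, lets all the $z_{k-1}/z_k$ tend to $0$, and asks that $(t,E)$ have a
limit in the zero section. Now $E$ always tends to its associated graded
subspace, while the block $W_j\to W_i$ of $t$ is multiplied by $z_i/z_j$, so
the condition is $t\in\mathfrak{u}$. Similarly, the partial limit
$\tau_k(t|_{D_k})$ of \cite[(3.1)]{SS} is $t|_{D_{k-1}}\oplus 0$, which gives
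\eqref{level} for $k\geq2$. For $k=1$, \eqref{level} is our assumption
$w_1\leq l$.

\paragraph{3.2.} The square-zero elements of $\mathfrak{u}$ are partitioned
into the locally closed sets
\[
S_\bn=\{t\in\mathfrak{u}\;|\;t^2=0,\;\dim(\ker t\cap D_k)=n_k
\text{ for all }k\}.
\]

\begin{prop}
The set $S_\bn$ is nonempty if and only if $\bn$ satisfies \eqref{A} and
\eqref{B}. It is then smooth and irreducible of dimension $n_r(w-n_r)$.
\end{prop}

\begin{proof}
Let $O$ be the set of subspaces $K\subset W$ with $\dim(K\cap D_k)=n_k$ for
all $k$. It is nonempty exactly when \eqref{A} holds, so we may assume
\eqref{A}. Choosing bases of $W$ adapted to both $K$ and the flag shows that
$O$ is a single $P$-orbit in $\Gr(n_r,w)$. Since
$\mathfrak{u}=(\mathrm{Lie}\,P)^\perp$, its conormal bundle is
\[
T^*_O=\{(t,K)\in\mathcal{M}(n_r,w)\;|\;K\in O,\;t\in\mathfrak{u}\}.
\]
Like the conormal bundle of any smooth irreducible subvariety, $T^*_O$ is
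smooth and irreducible, of dimension $\dim\Gr(n_r,w)=n_r(w-n_r)$. The map
$t\mapsto(t,\ker t)$ identifies $S_\bn$ with the open subset of $T^*_O$ on
which $t:W/K\to K$ is injective.

It remains to decide when this open subset is nonempty. The fiber of $T^*_O$
at $K$ consists of the linear maps $W/K\to K$ sending $(D_k+K)/K$ into
$K\cap D_{k-1}$ for every $k$. These two spaces have dimensions $d_k-n_k$ and
$n_{k-1}$, so an injective such map can exist only if \eqref{B} holds.
Conversely, if \eqref{B} holds, take ordered bases of $W/K$ and of $K$ adapted
to these two flags, and send the $i$th vector of the first basis to the $i$th
vector of the second.
\end{proof}

\paragraph{3.3.} The theorem now follows by counting components.

\begin{theo}[\cite{SS}]
There is an isomorphism of $U(\slt)$-modules
\[
H_{top}(\mathcal{L}_l(w_1,\ldots,w_r))\simeq
V_{w_1}\otimes_l\cdots\otimes_l V_{w_r}.
\]
\end{theo}

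\begin{proof}
For $t\in S_\bn$, condition \eqref{level} is precisely \eqref{C}. Hence, by
the Proposition, $\mathcal{M}(v,w)_{\mathfrak{u}_l}$ is the disjoint union of
the locally closed sets $X_{\bn,v}=\mathcal{M}(v,w)_{S_\bn}$ with
$\bn\in\mathcal{A}_l$.

Fix $\bn\in\mathcal{A}_l$. On $S_\bn$ the rank of $t$ is the constant
$u=w-n_r$, and $X_{\bn,v}$ is the Grassmann bundle of $(v-u)$-planes in the
vector bundle $\ker t/\im t$ of rank $w-2u$. So $X_{\bn,v}$ is nonempty
exactly when $u\leq v\leq w-u$, that is, when $|w-2v|\leq 2n_r-w$. It is then
irreducible of dimension
\[
u(w-u)+(v-u)(w-u-v)=v(w-v).
\]
This number does not depend on $\bn$. The closures of the nonempty
$X_{\bn,v}$ are therefore the distinct irreducible components of
$\mathcal{M}(v,w)_{\mathfrak{u}_l}$, and their classes form a basis of its top
homology, which lies in degree $2v(w-v)$. By 2.2, the weight $w-2v$ has
multiplicity
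\[
\#\{\bn\in\mathcal{A}_l\;:\;|w-2v|\leq 2n_r-w\}
\]
in $H_{top}(\mathcal{L}_l(w_1,\ldots,w_r))$. It has the same multiplicity in
\eqref{sum}, and all weights of both modules are of the form $w-2v$.
Finite-dimensional $\slt$-modules with equal characters are isomorphic.
\end{proof}

\paragraph{Remarks.} i) The proof also lists the irreducible components of
$\mathcal{L}_l(w_1,\ldots,w_r)$: they are the closures of the $X_{\bn,v}$ with
$\bn\in\mathcal{A}_l$ and $w-n_r\leq v\leq n_r$. In the notation of
\cite[\S5.2]{SS}, the union $\bigsqcup_v X_{\bn,v}$ is the set $X_b$ attached
to the crossingless match $b$ with $b_k=n_k-n_{k-1}$.\\
ii) For $l\geq w$ we have $\mathfrak{u}_l=\mathfrak{u}$, and no truncation
occurs in the fusion product. So the isomorphism
$H_{top}(\mathcal{L}(w_1,\ldots,w_r))\simeq V_{w_1}\otimes\cdots\otimes
V_{w_r}$, which is the $\slt$ case of \cite{N}, is recovered as a special
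case.

\end{document}
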